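# Stochastic maximal $L^p$-regularity by the chain rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the stochastic maximal $L^p$-regularity theorem of van Neerven, Veraar and Weis, in its full range of exponents. By Cauchy–Schwarz, $|A^{1/2}e^{-rA}g|^2$ has a majorant that decreases in $r$. Convolutions with decreasing kernels are then estimated by the chain rule and Hölder's inequality. The proof also shows that on $L^q$ a single square function estimate is necessary and sufficient, which answers a question in the original paper.

## 1. Introduction

Let $(\mathcal O,\mu)$ be a $\sigma$-finite measure space, $H$ a real Hilbert space, and $W$ an $H$-cylindrical Brownian motion on a filtered probability space $\Omega$. We write $|\cdot|$ for Hilbert space norms, and $\|\cdot\|_q$ for the norm of $L^q=L^q(\mathcal O)$ or of $L^q(H)=L^q(\mathcal O;H)$. Throughout,
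$$
2<p<\infty,\quad 2\le q<\infty,\qquad\text{or}\qquad p=q=2,
$$
and $-A$ generates a bounded analytic $C_0$-semigroup $S$ on $L^q$. Bounded operators on $L^q$ act coordinatewise on $L^q(H)$, with the same norm (see Section 3).

Recall that $A$ has a *bounded $H^\infty$-calculus of angle less than $\pi/2$* if, for some sector $\Sigma=\{|\arg z|<\nu\}$ with $\nu<\pi/2$, one has $\|\psi(A)\|\le C\sup_\Sigma|\psi|$ for all bounded holomorphic $\psi$ on $\Sigma$ with power decay at $0$ and $\infty$.

**Theorem 1** (van Neerven, Veraar and Weis [14, Theorem 1.1]). *Suppose that $A$ has a bounded $H^\infty$-calculus of angle less than $\pi/2$. For every adapted $G\in L^p(\mathbb R_+\times\Omega;L^q(H))$, the process*
$$
U(t)=\int_0^tS(t-s)G(s)\,dW(s),\qquad t\ge0,
$$
*is well defined in $L^q$, belongs to $D(A^{1/2})$ for almost all $(t,\omega)$, and satisfies*
$$
\mathbb E\int_0^\infty\|A^{1/2}U(t)\|_q^p\,dt\le C^p\,\mathbb E\int_0^\infty\|G(t)\|_q^p\,dt \tag{1}
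$$
*with $C$ independent of $G$.*

### Previous work

The case $p=q=2$ is due to Da Prato (see [4, Section 6.3]). Krylov [9] treated the Laplacian on $\mathbb R^d$ for $p\ge q$.

The proof of the general theorem in [14] has two parts. The first derives the $R$-boundedness of a family of stochastic convolution operators from the Fefferman–Stein vector-valued maximal inequality [5]. The second passes to the semigroup. It uses a Poisson formula on sectors, the Kalton–Weis multiplier theorem, and square function estimates for both $A$ and $A^*$.

The simplest proof I know in the literature is in [15, Section 7]. It replaces the second part by the operator-valued $H^\infty$-calculus of Kalton and Weis [8] and still needs the first part, which is studied further in [16, 11]. Lorist and Veraar [12] obtain extrapolation in $p$ from a stochastic Calderón–Zygmund theory.

### What is new

The main contribution is the proof of Theorem 1 in Section 2, which dispenses with both parts. It uses no $R$-boundedness, Hardy–Littlewood or Fefferman–Stein inequality, multiplier theorem, operator-valued calculus, interpolation or adjoint operator.

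Its two standard inputs, (2) and (3) below, are proved in a paragraph each in Section 3. Beyond basic facts about integration and analytic semigroups, the only theorem we quote is the scalar Burkholder–Davis–Gundy inequality.

The argument also gives a characterization. For $\alpha>0$ define, pointwise on $\mathcal O$,
$$
Q_\alpha g=\Big(\int_0^\infty|(rA)^\alpha S(r)g|^2\,\frac{dr}r\Big)^{1/2}.
$$

**Theorem 2.** *Let $H\ne\{0\}$, and assume no functional calculus for $A$. The conclusion of Theorem 1 holds if and only if there is a constant $C_0$ such that $\|Q_{1/2}f\|_q\le C_0\|f\|_q$ for all $f\in L^q$.*

Necessity is due to Agresti and Veraar [1, Section 4.1]. Whether square function estimates for $A$ alone suffice is posed as an open problem in [14, Remark 4.6], where the case $p=q=2$ is settled. To my knowledge, sufficiency is new for $q>2$. The recent paper [11, Section 2.2] notes that no general operator-theoretic characterization of stochastic maximal regularity is known; Theorem 2 gives one on $L^q$.

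## 2. Proof of Theorem 1

We use two standard estimates. First, for adapted $\Phi\in L^p((0,t)\times\Omega;L^q(H))$,
$$
\mathbb E\Big\|\int_0^t\Phi\,dW\Big\|_q^p\le B^p\,\mathbb E\Big\|\int_0^t|\Phi(s)|^2\,ds\Big\|_{q/2}^{p/2}, \tag{2}
$$
where $B$ depends only on $p$ and $q$. Second, the $H^\infty$-calculus gives, for every $\alpha>0$,
$$
\|Q_\alpha g\|_q\le M_\alpha\|g\|_q,\qquad g\in L^q(H). \tag{3}
$$
In this section we need (3) only for $\alpha=3/2$.

### Step 1. A decreasing majorant

For $\alpha>0$, the operator $A^\alpha$ is closed, $\|A^\alpha S(r)\|\le C_\alpha r^{-\alpha}$, and $\frac d{dr}A^\alpha S(r)=-A^{\alpha+1}S(r)$; see [7, Chapter 3]. Hence, for $g\in L^q(H)$ and $r>0$,
$$
A^{1/2}S(r)g=\int_r^\infty A^{3/2}S(\rho)g\,d\rho .
$$
Since $\int_r^\infty\rho^{-3/2}d\rho=2r^{-1/2}$, Cauchy–Schwarz gives, almost everywhere on $\mathcal O$,
$$
|A^{1/2}S(r)g|^2\le k_g(r):=2r^{-1/2}\int_r^\infty\rho^{3/2}|A^{3/2}S(\rho)g|^2\,d\rho. \tag{4}
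$$
The function $k_g$ is nonincreasing in $r$, and by Tonelli's theorem
$$
\int_0^\infty k_g(r)\,dr=4\int_0^\infty\rho^2|A^{3/2}S(\rho)g|^2\,d\rho=4(Q_{3/2}g)^2. \tag{5}
$$

### Step 2. Convolution with decreasing kernels

We suppress the variable $x\in\mathcal O$ from the notation.

**Lemma.** *Let $k:\mathbb R_+\times\mathbb R_+\times\mathcal O\to[0,\infty]$ be measurable, with $k(s,r)$ nonincreasing in $r$. Put*
$$
F(t)=\int_0^tk(s,t-s)\,ds,\qquad K(s)=\int_0^\infty k(s,r)\,dr.
$$
*Suppose that $1\le b\le a<\infty$ or $1<a<b<\infty$. Set $c=1$ in the first case and $c=\frac{b-1}{a-1}$ in the second. Then*
$$
\int_0^\infty\|F(t)\|_b^a\,dt\le(ac)^a\int_0^\infty\|K(s)\|_b^a\,ds .
$$

*Proof.* Choose sets $\mathcal O_N\uparrow\mathcal O$ of finite measure. By monotone convergence we may replace $k$ by $\min(k,N)\mathbf 1_{[0,N]^2\times\mathcal O_N}$, which is still nonincreasing in $r$. Both sides are then finite.

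For $0\le s\le t$ put
$$
F_s(t)=\int_0^sk(u,t-u)\,du,\qquad n(s,t)=\|F_s(t)\|_b,\qquad h(s,t)=\int_{\mathcal O}F_s(t)^{b-1}k(s,t-s)\,d\mu,
$$
with $0^0=1$. The key observation is that **$F_s(t)$ is nonincreasing in $t$**. In particular, $F_s(t)\le F_s(s)=F(s)$.

The chain rule in $s$, integrated over $\mathcal O$, gives $n(s,t)^b=b\int_0^sh(u,t)\,du$. A second application gives
$$
\|F(t)\|_b^a=n(t,t)^a=a\int_0^tn(s,t)^{a-b}h(s,t)\,ds. \tag{6}
$$
(If $a<b$, apply it on the interval where $n(\cdot,t)>0$. Elsewhere $h=0$, and the integrand is read as $0$.)

Fix $s$ and write $m=\|F(s)\|_b$. We claim that
$$
\int_s^\infty n(s,t)^{a-b}h(s,t)\,dt\le c\,m^{a-1}\|K(s)\|_b. \tag{7}
$$

If $a\ge b$, replace $F_s(t)$ by $F(s)$ in both $n$ and $h$. By Hölder's inequality, the left side of (7) is at most
$$
m^{a-b}\int_{\mathcal O}F(s)^{b-1}K(s)\,d\mu\le m^{a-1}\|K(s)\|_b .
$$

If $1<a<b$, we do the same on each half-line $I_\lambda=\{t>s:n(s,t)\le\lambda\}$, $\lambda>0$. The function $f_\lambda=\sup_{t\in I_\lambda}F_s(t)$ is the limit of a nondecreasing sequence $F_s(t_j)$ with $t_j\in I_\lambda$. Thus $\|f_\lambda\|_b\le\min(\lambda,m)$, and
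$$
\int_{I_\lambda}h(s,t)\,dt\le\int_{\mathcal O}f_\lambda^{\,b-1}K(s)\,d\mu\le\min(\lambda,m)^{b-1}\|K(s)\|_b .
$$
Multiply by $(b-a)\lambda^{a-b-1}$ and integrate over $\lambda>0$. Since $(b-a)\int_n^\infty\lambda^{a-b-1}d\lambda=n^{a-b}$, the left side becomes the left side of (7). On the right we have
$$
(b-a)\int_0^\infty\lambda^{a-b-1}\min(\lambda,m)^{b-1}\,d\lambda=\Big(\frac{b-a}{a-1}+1\Big)m^{a-1}=c\,m^{a-1}.
$$
This proves (7).

Now integrate (6) over $t$, and use Tonelli's theorem, (7) and Hölder's inequality:
$$
\int_0^\infty\|F\|_b^a\le ac\int_0^\infty\|F\|_b^{a-1}\|K\|_b\le ac\Big(\int_0^\infty\|F\|_b^a\Big)^{1-1/a}\Big(\int_0^\infty\|K\|_b^a\Big)^{1/a}.
$$
Since the left side is finite, the lemma follows. $\square$

The inequality in the lemma is a dual form of the one-sided Fefferman–Stein inequality, so I do not claim it as new; compare [14, Section 3] and [16]. The direct proof above adapts Garsia's argument for the dual Doob inequality [6]. The truncation at level $\lambda$ is in the spirit of Lenglart [10].

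### Step 3. Conclusion

Since $S$ is bounded, the integrand defining $U(t)$ lies in $L^p((0,t)\times\Omega;L^q(H))$. So $U(t)$ is well defined for every $t$. By (2), Minkowski's inequality and dominated convergence, $U$ is continuous from $\mathbb R_+$ to $L^p(\Omega;L^q)$. We may therefore fix a jointly measurable version.

Put $k(s,r)=k_{G(s)}(r)$, using in (4) a representative of $A^{3/2}S(\rho)G(s)$ that is jointly measurable in $(\rho,s,\omega,x)$. For $\varepsilon>0$ the operator $A^{1/2}S(\varepsilon)$ is bounded, so
$$
A^{1/2}S(\varepsilon)U(t)=\int_0^tA^{1/2}S(\varepsilon+t-s)G(s)\,dW(s).
$$
By (4) and monotonicity,
$$
|A^{1/2}S(\varepsilon+t-s)G(s)|^2\le k(s,\varepsilon+t-s)\le k(s,t-s).
$$
The exponents $a=p/2$ and $b=q/2$ are admissible in the lemma. Apply first (2), then the lemma for each $\omega$ together with (5), and finally (3):
$$
\begin{aligned}
\mathbb E\int_0^\infty\|A^{1/2}S(\varepsilon)U(t)\|_q^p\,dt
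&\le B^p\,\mathbb E\int_0^\infty\Big\|\int_0^tk(s,t-s)\,ds\Big\|_b^a\,dt\\
&\le B^p(4ac)^a\,\mathbb E\int_0^\infty\|Q_{3/2}G(s)\|_q^p\,ds\\
&\le\big(2BM_{3/2}\sqrt{ac}\,\big)^p\,\mathbb E\int_0^\infty\|G(s)\|_q^p\,ds .
\end{aligned}
$$

It remains to remove $\varepsilon$. By Fatou's lemma, for almost every $(t,\omega)$ the sequence $A^{1/2}S(1/j)U(t)$ has a bounded subsequence in $L^q$, and hence a weakly convergent one. Also $S(1/j)U(t)\to U(t)$, and the graph of $A^{1/2}$ is weakly closed. Therefore $U(t)\in D(A^{1/2})$, and
$$
A^{1/2}S(1/j)U(t)=S(1/j)A^{1/2}U(t)\to A^{1/2}U(t)
$$
in norm. Fatou's lemma now gives (1) with $C=2BM_{3/2}\sqrt{ac}$. $\blacksquare$

## 3. Proofs of the standard estimates

The results of this section are known. We include their proofs to make the argument complete.

**Hilbert-valued extensions.** Let $g=\sum_jg_je_j$ be a finite sum, with $g_j\in L^q$ and $e_j$ orthonormal. Put $\tilde g=\sum_j\gamma_jg_j$, where the $\gamma_j$ are independent standard Gaussians. Then $\tilde g(x)$ is a centred Gaussian of variance $|g(x)|^2$, so
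$$
\mathbb E\|\tilde g\|_q^q=\kappa^q\|g\|_q^q,\qquad\kappa^q=\mathbb E|\gamma_1|^q. \tag{8}
$$
For a bounded operator $T$ on $L^q$ we have $\widetilde{Tg}=T\tilde g$. Hence $T$ extends to $L^q(H)$ with the same norm.

**Proof of (3).** This is the usual randomization argument; compare [3]. Let $\varphi(z)=z^\alpha e^{-z}$, let $\epsilon_j$ be independent random signs, and put
$$
\psi_r(z)=\sum_{|j|\le N}\epsilon_j\varphi(2^jrz).
$$
On $\Sigma$ we have $|\varphi(z)|\le|z|^\alpha e^{-|z|\cos\nu}$. So $\sup_\Sigma|\psi_r|$ is bounded independently of $r$, $N$ and the signs, and the calculus gives a uniform bound $\|\psi_r(A)\|\le M_\alpha$. By orthogonality of the signs and Jensen's inequality, pointwise on $\mathcal O$,
$$
\Big(\int_1^2\sum_{|j|\le N}|\varphi(2^jrA)g|^2\,dr\Big)^{q/2}=\Big(\int_1^2\mathbb E|\psi_r(A)g|^2\,dr\Big)^{q/2}\le\int_1^2\mathbb E|\psi_r(A)g|^q\,dr .
$$
The integral of the right side over $\mathcal O$ is at most $M_\alpha^q\|g\|_q^q$. Let $N\to\infty$ and use
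$$
(Q_\alpha g)^2=\int_1^2\sum_{j\in\mathbb Z}|\varphi(2^jrA)g|^2\,\frac{dr}r.\qquad\square
$$

**Proof of (2).** This is one half of the Itô isomorphism of [13]. We deduce it from the scalar case by the good-$\lambda$ method [2].

Let $\Phi$ be an adapted finite rank step process. Put
$$
X_t=\int_0^t\Phi\,dW,\qquad X^*=\sup_t\|X_t\|_q,\qquad V_t=\Big\|\int_0^t|\Phi|^2\,ds\Big\|_{q/2}^{1/2}.
$$
Both processes are continuous, and $\mathbb E(X^*)^p<\infty$. Given $\lambda,\delta>0$, let $\sigma$ be the first time that $\|X_t\|_q=\lambda$, and $\tau$ the first time that $V_t=\delta\lambda$. Set $Y_t=X_{t\wedge\tau}-X_{t\wedge\tau\wedge\sigma}$.

For each $x$, $Y(x)$ is a continuous real martingale with quadratic variation at most $\mathbf 1_{\{\sigma<\infty\}}\int_0^\tau|\Phi(s,x)|^2ds$. The scalar Burkholder–Davis–Gundy inequality $\mathbb E\sup_t|Y_t(x)|^q\le C_q\,\mathbb E\langle Y(x)\rangle_\infty^{q/2}$, integrated over $\mathcal O$, gives
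$$
\mathbb E\sup_t\|Y_t\|_q^q\le C_q(\delta\lambda)^q\,\mathbb P(X^*\ge\lambda).
$$
On $\{X^*\ge2\lambda,\ V_\infty<\delta\lambda\}$ we have $\sup_t\|Y_t\|_q\ge\lambda$. By Chebyshev's inequality,
$$
\mathbb P(X^*\ge2\lambda)\le C_q\delta^q\,\mathbb P(X^*\ge\lambda)+\mathbb P(V_\infty\ge\delta\lambda).
$$
Integrating against $p\lambda^{p-1}d\lambda$ yields
$$
2^{-p}\,\mathbb E(X^*)^p\le C_q\delta^q\,\mathbb E(X^*)^p+\delta^{-p}\,\mathbb EV_\infty^p .
$$
Choosing $\delta$ with $C_q\delta^q=2^{-p-1}$ proves (2) for step processes.

By Minkowski's inequality, $V_t^2\le\int_0^t\|\Phi(s)\|_q^2\,ds$. Since $p\ge2$, the integral and (2) extend by density to all adapted $\Phi\in L^p((0,t)\times\Omega;L^q(H))$. This is the usual definition of the stochastic integral. $\square$

The proof of Theorem 1 is now complete.

## 4. Two by-products

### Proof of Theorem 2

*Sufficiency.* Section 2 used the calculus only through (3) with $\alpha=3/2$, so it is enough to derive that estimate.

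Put $(Jg)(r)=A^{1/2}S(r)g$. The hypothesis says that $J:L^q\to L^q(L^2(\mathbb R_+))$ has norm at most $C_0$. For a finite sum $g$ as in (8), orthogonality and Jensen's inequality give
$$
|Jg|^q=\big(\mathbb E|J\tilde g|^2\big)^{q/2}\le\mathbb E|J\tilde g|^q .
$$
Integrate over $\mathcal O$, use (8), and pass to infinite sums by monotone convergence. This shows that $J:L^q(\mathcal H)\to L^q(L^2(\mathbb R_+;\mathcal H))$ has norm at most $\kappa C_0$, for every Hilbert space $\mathcal H$.

We may therefore apply $J$ three times. For $g\in L^q(H)$,
$$
|J^3g|^2=\int_{\mathbb R_+^3}|A^{3/2}S(r_1+r_2+r_3)g|^2\,dr_1\,dr_2\,dr_3=\int_0^\infty\frac{\rho^2}2|A^{3/2}S(\rho)g|^2\,d\rho=\tfrac12(Q_{3/2}g)^2 .
$$
Thus (3) holds for $\alpha=3/2$ with $M_{3/2}=\sqrt2\,(\kappa C_0)^3$.

*Necessity* (following [1]). Take $f\in D(A)$, a unit vector $e\in H$, and $G=\mathbf 1_{(0,2T)}\,f\otimes e$. For $T<t<2T$, the Itô isometry at each point of $\mathcal O$, followed by the inequalities of Minkowski and Jensen, gives
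$$
\Big\|\int_0^T|A^{1/2}S(r)f|^2\,dr\Big\|_{q/2}^{p/2}\le\big\|\,\mathbb E|A^{1/2}U(t)|^2\big\|_{q/2}^{p/2}\le\mathbb E\|A^{1/2}U(t)\|_q^p .
$$
Averaging over $t\in(T,2T)$ and using (1) bounds the left side by $2C^p\|f\|_q^p$. Let $T\to\infty$. The estimate extends to all $f\in L^q$ by density and Fatou's lemma. $\blacksquare$

### Singular kernels

The space–time regularity result [14, Theorem 1.2] is deduced there, by factorization, from a variant of Theorem 1, namely [14, Theorem 4.3]. Our proof gives that variant too.

Let $0\le\theta<\frac12$ and $\beta=\frac12-\theta$, and put
$$
U_\theta(t)=\int_0^t(t-s)^{-\theta}S(t-s)G(s)\,dW(s).
$$
The variant states that, under the hypothesis of Theorem 1, $U_\theta\in D(A^\beta)$ almost everywhere and (1) holds with $A^\beta U_\theta$ in place of $A^{1/2}U$.

The density argument in Section 3 extends the integral and (2) to adapted integrands in $L^p(\Omega;L^2(0,t;L^q(H)))$. Since $2\theta<1$, Young's inequality then defines $U_\theta$ in $L^p((0,T)\times\Omega;L^q)$ for every finite $T$. Replace the majorant in (4) by
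$$
k_g(r)=\beta^{-1}r^{\beta-1}\int_r^\infty\rho^{1+\beta}|A^{1+\beta}S(\rho)g|^2\,d\rho .
$$
This function is nonincreasing in $r$. As in Step 1, Cauchy–Schwarz and Tonelli's theorem give, for every $\varepsilon>0$,
$$
|r^{-\theta}A^\beta S(r+\varepsilon)g|^2\le k_g(r),\qquad\int_0^\infty k_g(r)\,dr=\beta^{-2}(Q_{1+\beta}g)^2 .
$$
Step 3 now proves the assertion, with $C=\beta^{-1}BM_{1+\beta}\sqrt{ac}$. Again, no estimate for $A^*$ is used.
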